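# The Felder complex for the deformed $W_n$ algebra and its cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit signs with which the screening operators of Feigin, Jimbo, Miwa, Odesskii and Pugai form a complex of modules over the deformed $W_n$ algebra, for every $n$. We determine the cohomology of this complex for every minimal series and every value $0<x<1$ of the deformation parameter. For the weights of the minimal model, the complex is a resolution of the irreducible module. For an arbitrary integral weight, the cohomology is either zero or an irreducible module placed in a single degree.

## 1 Introduction

The Fock modules of a free field realization are usually larger than the modules one wants. Felder [2] extracted the irreducible modules of the Virasoro minimal models from them as the cohomology of a two-sided complex, whose differential is made of screening operators. Analogous complexes in higher rank are studied in [3, 4, 5].

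The same device is needed away from criticality. The bosonization of the RSOS models [6, 7] uses Fock modules over the deformed $W_n$ algebra (DWA) of [8, 9], which depends on a parameter $0<x<1$. For $n=2$ the complex was constructed in [6, 10]. Feigin, Jimbo, Miwa, Odesskii and Pugai [1] constructed screening operators for all $n$ and proved the required quadratic relations up to sign. They fixed the signs for $n=3$. They left open the choice of signs for $n\ge4$, and also the cohomology, which they expected to be the irreducible module.

We know of no later solution of either problem. Even for $n=2$, the result on the cohomology is assumed by analogy with the limit $x\to1$ in [11, §3.4.3] and is quoted in [12], and we have not found a proof. The irreducible modules themselves, with their characters and bases of cylindric partitions, were obtained by a different construction in [13].

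This paper solves both problems. Theorem 2.1 gives the signs for all $n$, and Theorem 2.2 computes the cohomology. No genericity is required of $x$. Both theorems hold for all minimal series $(p,p')$, while [1] treats $p'=p+1$.

To compute the cohomology, we decompose the complex under a commutative family of operators. Each piece has a basis indexed by $n$-tuples of lattice paths on a cylinder. Exchanging two paths at their first meeting point is the Lindström–Gessel–Viennot involution, used for cylindric partitions in [14]. We show that the screening operators lift this involution to isomorphisms of vector spaces. The proof deforms a screening operator along a hyperplane and compares determinants of contravariant forms, in the manner of Jantzen [15]. Besides standard facts on Macdonald polynomials [16], we use the quadratic relations of [1], the Pieri rule of Bourgine, Cassia and Stoyan [17], and Ohkubo's Kac determinant [18].

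Section 2 fixes the notation and states the results. The signs are treated in Section 3. Section 4 describes the Fock modules by paths, and Section 5 deforms the screening operators. The cohomology is computed in Section 6. Section 7 contains remarks, including a counterexample to the conjecture on intertwiners in [1]. Three appendices contain the theta function identities, the commutativity with DWA, and the determinant computation.

## 2 Preliminaries

Let $n\ge2$, let $0<x<1$, and let $p<p'$ be coprime positive integers. Put
$$r=\frac{p'}{p'-p},\qquad q=x^{2r},\qquad t=x^{2r-2}.$$
Then $0<q<t<1$, and every relation $q^k=t^{k'}$ is a power of $q^p=t^{p'}$. The setting of [1] is $(p,p')=(r-1,r)$. We write
$$(z)_\infty=\prod_{k\ge0}(1-zq^k),\qquad \theta(z)=(z)_\infty(q/z)_\infty,\qquad [v]=x^{v^2/r-v}(q)_\infty\,\theta(x^{2v}).$$
The constant term of a series is denoted by $\mathrm{CT}$. Statements of [1] are numbered as in its arXiv version.

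### 2.1 Weights

We represent integral weights of $sl_n$ by vectors in $\mathbb Z^n$. The positive roots are $\alpha_{ij}=\varepsilon_i-\varepsilon_j$ with $i<j$, the simple roots are $\alpha_i=\alpha_{i,i+1}$, and $r_\alpha$ is the reflection in $\alpha$.

Fix $l,\Lambda\in\mathbb Z^n$ with $\Lambda_1>\dots>\Lambda_n>\Lambda_1-p'$. The orbit $W\Lambda$ consists of the vectors $\lambda=\sigma\Lambda+p'\gamma$, where $\sigma\in S_n$ and $\gamma=\sum c_i\alpha_i$ with $c_i\in\mathbb Z$. Set
$$\deg\lambda=\operatorname{length}(\sigma)-2\sum c_i .$$
The coordinates of $\lambda$ are distinct modulo $p'$, and the set of their residues does not depend on $\lambda$.

### 2.2 Bosons and screening currents

It is convenient to add one boson to those of [1], as in [19]. Let $\mathcal S$ be the ring of symmetric functions in $n$ alphabets $A_1,\dots,A_n$, with power sums $\mathsf p_k[A_m]$. We use plethystic notation. Thus $\mathrm{Exp}[C]=\exp\sum_{k>0}\mathsf p_k[C]/k$, and $\mathrm{Exp}[\sum c_yy]=\prod(1-y)^{-c_y}$ for an integer combination of monomials $y$. Let $T_m(C)$ be the substitution $A_m\mapsto A_m+C$. Define
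$$\eta_m(z)=\mathrm{Exp}\Big[(1-t^{-1})z\big(A_m+(1-t/q)(A_1+\dots+A_{m-1})\big)\Big]\,T_m\big((q-1)/z\big),$$
$$S_m(y)=\mathrm{Exp}\Big[\frac{1-t}{1-q}\,y\Big(\frac qtA_{m+1}-A_m\Big)\Big]\,T_m(1/y)\,T_{m+1}(-1/y).$$
Normal ordering moves the $T_m$ to the right. The nontrivial contractions involving the $S_m$ are as follows.
$$\begin{aligned}
S_m(y)S_m(y')&:\ \ \Gamma(y'/y),\qquad \Gamma(z)=(1-z)\frac{(qz/t)_\infty}{(tz)_\infty},\\
S_{m-1}(y)S_m(y')&:\ \ \frac{(ty'/y)_\infty}{(y'/y)_\infty},\qquad\quad S_m(y')S_{m-1}(y):\ \ \frac{(qy/y')_\infty}{(qy/ty')_\infty},\\
\eta_m(z)S_m(y)&:\ \ \frac{1-ty/z}{1-y/z},\qquad\quad\ \ \eta_m(z)S_{m-1}(y):\ \ \frac{1-qy/tz}{1-qy/z}.
\end{aligned}\tag{2.1}$$
In the opposite order, the last two contractions are $t^{-1}$ and $t$ times the same rational functions, expanded in $z$. We also have
$$:\!\eta_{m+1}(qy)S_m(y)\!:\ =\ :\!\eta_m(qy)S_m(qy)\!:.\tag{2.2}$$

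The operators $\mathsf p_k[A_1+\dots+A_n]$ and $\sum_m(t/q)^{(m-1)k}\partial/\partial\mathsf p_k[A_m]$ generate a Heisenberg algebra which commutes with all the $S_m$. Their commutators with $\eta_m(z)$ are multiples of $\eta_m(z)$ by scalars independent of $m$. Let $\mathcal B$ be the Fock space of this Heisenberg algebra. Then $\mathcal S=\mathcal F\otimes\mathcal B$, the $S_m$ act on $\mathcal F$, and
$$E(z):=\sum_{m=1}^nu_m\eta_m(z)=W^{(1)}(z)\otimes G(z),$$
where $G(z)$ is a vertex operator on $\mathcal B$.

Let $\mathcal F_\lambda$ be the copy of $\mathcal F$ on which
$$u_m=q^{-l_m}t^{\lambda_m},\qquad \hat\pi_m=r(l,\alpha_m)-(r-1)(\lambda,\alpha_m).$$
The screening currents are
$$\xi_m(v)=z^{(\hat\pi_m+r-1)/r}S_m(x^{m-r}z):\ \mathcal F_\lambda\to\mathcal F_{\lambda-\alpha_m},\qquad z=x^{2v},$$
with $\hat\pi_m$ evaluated on the source. The contractions (2.1) agree with those in [1, Appendix C]. Hence $\mathcal F_\lambda$, $\xi_m$ and $W^{(1)}$ are the objects of [1], up to a constant factor in $W^{(1)}$. The modes of $W^{(1)}$ generate DWA [1, Lemma 5.1].

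### 2.3 The complex

For $\alpha=\alpha_{ij}$ write
$$(\lambda,\alpha)=m_\alpha(\lambda)+p'N_\alpha(\lambda),\qquad 0<m_\alpha(\lambda)<p',$$
and put $\lambda^\alpha=\lambda-m_\alpha(\lambda)\alpha$. The pair $(\lambda,\lambda^\alpha)$ is *admissible* if $\deg\lambda^\alpha=\deg\lambda+1$. By [1, Lemma A.3], this is equivalent to
$$\lambda_m\not\equiv\lambda_j+k\pmod{p'}\qquad\text{for all } i<m<j,\ \ 0\le k\le m_\alpha(\lambda).\tag{2.3}$$

For integers $k=(k_{i+1},\dots,k_{j-1})$, the basic operator of [1] is
$$\begin{aligned}X_\alpha(k)=(-1)^{\sum_{i<m<j}k_m}&\oint\prod_{m=i}^{j-1}\frac{dz_m}{2\pi\sqrt{-1}\,z_m}\ \xi_i(v_i)\cdots\xi_{j-1}(v_{j-1})\\ &\times\prod_{m=i+1}^{j-1}\frac{[v_{m-1}-v_m-k_m-\frac12]}{[v_{m-1}-v_m+\frac12]}\prod_{m=i}^{j-1}\frac{[v_m-k_m+k_{m+1}-\frac12-\hat\pi_m]}{[v_m-\frac12]}.\end{aligned}\tag{2.4}$$
Here $k_i=-1$, $k_j=0$, and the contours are $|z_m|=1$. Let $k-b$ denote the result of subtracting $b$ from each entry of $k$. Put
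$$X^{(a)}_\alpha(k)=\prod_{b=0}^{a-1}X_\alpha(k-b).\tag{2.5}$$
The factors commute [1, Theorem 4.1]. For $\mu\in\mathbb Z^n$ let $k(\mu)=(\mu_i-\mu_m-1)_{i<m<j}$. The screening operator of an admissible pair is
$$\overline X_\alpha(\lambda)=X_\alpha^{(m_\alpha(\lambda))}(k(\lambda)):\ \mathcal F_\lambda\to\mathcal F_{\lambda^\alpha}.$$

To define the signs, consider the Clifford algebra of $\mathbb R^n$ with the relations $v^2=(v,v)/2$. For each $\sigma\in S_n$ choose a reduced word, and let $\tilde\sigma$ be the corresponding product of simple roots in this algebra. Two products of roots which induce the same permutation agree up to sign. We may therefore define $\operatorname{sg}_\alpha(\sigma)=\pm1$ by
$$\alpha\,\tilde\sigma=\operatorname{sg}_\alpha(\sigma)\,\widetilde{r_\alpha\sigma}.$$
For $\lambda=\sigma\Lambda+p'\gamma$ and $\alpha=\alpha_{ij}$, set
$$s_\alpha(\lambda)=\operatorname{sg}_\alpha(\sigma)\,(-1)^{\,p\,j\,m_\alpha(\lambda)N_\alpha(\lambda)}.\tag{2.6}$$
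Let $C^k=\bigoplus_{\deg\lambda=k}\mathcal F_\lambda$. Let $d:C^k\to C^{k+1}$ be the sum of the maps $s_\alpha(\lambda)\overline X_\alpha(\lambda)$ over the admissible pairs.

**Theorem 2.1.** *The map $d$ commutes with DWA, and $d^2=0$.*

An *alcove* is a component of the complement of the hyperplanes $(\,\cdot\,,\alpha)\in\mathbb Z$.

**Theorem 2.2.**

*(i) If $(l,\alpha)\in p\mathbb Z$ for some root $\alpha$, the complex $(C,d)$ is exact.*

*(ii) Otherwise, let $\lambda_\circ$ be the unique element of $W\Lambda$ such that $\lambda_\circ/p'$ and $l/p$ lie in the same alcove. Then $H^k(C)=0$ for $k\ne\deg\lambda_\circ$. The remaining cohomology group is an irreducible DWA module, generated by the class of the vacuum of $\mathcal F_{\lambda_\circ}$.*

*In particular, if $l_1>\dots>l_n>l_1-p$, then $H^k(C)=0$ for $k\neq0$ and $H^0(C)$ is irreducible.*

## 3 Quadratic relations and signs

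In this section we prove $d^2=0$. The commutativity with DWA is part of Proposition 5.2.

For $\mu\in\mathbb Z^n$ with $a=(\mu,\alpha)>0$, put $Z_\alpha(\mu)=X^{(a)}_\alpha(k(\mu))$. We use the following results of [1].

**Proposition 3.1.** *Let $\lambda\to\lambda^\alpha\to(\lambda^\alpha)^\beta$ be a chain of two admissible pairs.*

*(i) If $\alpha=\beta$, this root is simple and there is no other chain with the same ends. If $\alpha\ne\beta$, there is exactly one other such chain, with roots $\alpha',\beta'$. We have $r_\beta r_\alpha=r_{\beta'}r_{\alpha'}$. Either $\alpha\perp\beta$, $\alpha'=\beta$ and $\beta'=\alpha$, or else $(\alpha,\beta)=-(\alpha',\beta')=\pm1$.*

*(ii) For such $\alpha,\beta,\alpha',\beta'$, and every $\mu$ for which the four operators are defined,*
$$Z_\beta(r_\alpha\mu)\,Z_\alpha(\mu)=Z_{\beta'}(r_{\alpha'}\mu)\,Z_{\alpha'}(\mu).\tag{3.1}$$

Part (i) is [1, Theorem 4.4 and §A.2]. Formula (3.1) is a uniform way to write the relations of [1, Appendix B]:

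- Proposition B.8 covers nonorthogonal roots.
- The last relation of Proposition B.6 covers overlapping orthogonal roots.
- Proposition B.7 covers nested orthogonal roots.
- The last relation of Lemma B.4 covers disjoint roots.

For example, $n=3$ and $\mu=(a+b,b,0)$ give $X_{\alpha_1}^{a+b}X_{\alpha_2}^b=X^{(b)}_{\alpha_{13}}(-a-1)X_{\alpha_1}^a$.

Although $r$ is an integer in [1], these results hold in our setting. Part (i) concerns only the affine Weyl group, and we apply it at level $p'$. Part (ii) and the commutativity in (2.5) come from theta function identities which [1, Appendix B] gives for an arbitrary step $\delta$. Rescaling the variables by $\delta$ turns them into identities with an arbitrary period $r$. They pass to the operators through the exchange relations of the $\xi_m$ on the unit circle. By (2.1), those relations hold with the same signs for every real $r>1$.

*Proof that $d^2=0$.* If $\alpha=\beta$, the composition is $\pm X_\alpha^{p'}$. It vanishes by [10], and we recall the proof after Proposition 5.2.

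Let $\alpha\ne\beta$. The roots $\alpha$ and $r_\alpha\beta$ are part of a basis of the root lattice. We can therefore write $\lambda=\mu+p'\kappa$, with $\mu,\kappa\in\mathbb Z^n$, so that
$$(\mu,\alpha)=m_\alpha(\lambda),\qquad (r_\alpha\mu,\beta)=m_\beta(\lambda^\alpha).$$
Then $r_\beta r_\alpha\mu-\mu=(\lambda^\alpha)^\beta-\lambda$. Expanding this vector in the independent roots $\alpha',\beta'$ gives the same two equalities for the other chain. Hence the four vertices of the square are obtained from $\mu$, $r_\alpha\mu$, $r_{\alpha'}\mu$ and $r_\beta r_\alpha\mu$ by adding the same vector $p'\kappa$.

The parameter $k_m$ occurs in three brackets of (2.4), and $[v+p']=(-1)^{p'-p}[v]$. So the shift $k_m\mapsto k_m+p'$ multiplies $X_\alpha(k)$ by $(-1)^p$.

Consider any edge of the square, with root $\alpha_{ij}$ and exponent $a$. Its integer $N_{\alpha_{ij}}$ equals $\kappa_i-\kappa_j$. Its screening operator, multiplied by the second factor of (2.6), equals the corresponding $Z$ times $(-1)^{pa\epsilon}$, where
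$$\epsilon=\sum_{i<m<j}(\kappa_i-\kappa_m)+j(\kappa_i-\kappa_j)\equiv g_i-g_j\pmod 2,\qquad g_m:=m\kappa_m+\sum_{h<m}\kappa_h .$$
Along either chain these signs multiply to $(-1)^{p(g,\,\lambda-(\lambda^\alpha)^\beta)}$. By (3.1), the two compositions are therefore equal before the factors $\operatorname{sg}$ are inserted.

It remains to see that $\beta\alpha=-\beta'\alpha'$ in the Clifford algebra. Orthogonal roots anticommute. In the other case the two products agree up to sign, and their scalar parts $(\alpha,\beta)/2$ and $(\alpha',\beta')/2$ are opposite and nonzero. Multiplying by $\tilde\sigma$ gives
$$\operatorname{sg}_\beta(r_\alpha\sigma)\operatorname{sg}_\alpha(\sigma)=-\operatorname{sg}_{\beta'}(r_{\alpha'}\sigma)\operatorname{sg}_{\alpha'}(\sigma).\qquad\square$$

## 4 Fock modules and lattice paths

We now let $q,t\in(0,1)$ and $u_1,\dots,u_n>0$ vary. The values fixed in Section 2 for a given $\lambda$ form the *special point* $o$. A point is *generic* if its coordinates are algebraically independent.

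### 4.1 Generalized Macdonald functions

Write $E(z)=\sum E_kz^{-k}$, and put
$$e=\sum_m\mathsf p_1[A_m],\qquad f=\sum_m(t/q)^{m-1}\frac{\partial}{\partial\mathsf p_1[A_m]},\qquad M=(1-q)(1-t^{-1}).$$
Let $\mathcal A$ be the free algebra on $E_0,e,f$. Let $\mathcal S(u)$ denote $\mathcal S$ as an $\mathcal A$-module. The relations $[f,E(z)]=(1-t^{-1})zE(z)$ and $[e,E(z)]=(1-q)z^{-1}E(z)$ show that every $E_k$ is the action of an element of $\mathcal A$.

Let $P_\mu$ be the Macdonald function. Define $\varphi$ and $\varphi'$ by
$$\mathsf p_1P_\mu=\sum_\square\varphi_{\mu,\square}P_{\mu+\square},\qquad \frac{\partial P_\nu}{\partial\mathsf p_1}=\sum_{\mu+\square=\nu}\varphi'_{\mu,\square}P_\mu .$$
Put $n_\mu=\big(\frac{1-t}{1-q}\big)^{|\mu|}\langle P_\mu,P_\mu\rangle_{q,t}$, so that $\varphi_{\mu,\square}\,n_{\mu+\square}=\varphi'_{\mu,\square}\,n_\mu$. The numbers $\varphi,\varphi',n_\mu$ are finite and nonzero for $0<q,t<1$ [16, VI.6].

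A *configuration* is an $n$-tuple of partitions $\boldsymbol\mu=(\mu^1,\dots,\mu^n)$. The box of $\mu^m$ in row $k$ and column $k'$ has content $\chi=u_mq^{k'-1}t^{1-k}$. Put
$$Y_m=u_m-M\sum_{\square\in\mu^m}\chi,\qquad Y_{\boldsymbol\mu}=\sum_mY_m,\qquad \Psi_m(z)=\mathrm{Exp}\big[(1-t/q)Y_m/z\big].$$
We call $\boldsymbol\nu$ *lower* than $\boldsymbol\mu$ if they have the same number of boxes, $|\nu^1|+\dots+|\nu^m|\ge|\mu^1|+\dots+|\mu^m|$ for all $m$, and one of these inequalities is strict.

The next proposition collects known results. In the references the alphabets are rescaled by powers of $(t/q)^{1/2}$.

**Proposition 4.1.** *In (a)–(c), let the parameters be generic.*

*(a) [20, §3.1] The operator $E_0$ has an eigenbasis $P_{\boldsymbol\mu}=\prod_mP_{\mu^m}[A_m]+(\text{lower products})$, with eigenvalues $Y_{\boldsymbol\mu}$.*

*(b) [17, §3] The operator $e$ adds one box and $f$ removes one box. If the box has content $\chi$ and is added to $\mu^h$, the matrix elements between $P_{\boldsymbol\mu}$ and $P_{\boldsymbol\mu+\square}$ are*
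$$e:\ \ \varphi_{\mu^h,\square}\prod_{m>h}\Psi_m(\chi),\qquad\qquad f:\ \ \varphi'_{\mu^h,\square}\prod_{m<h}\Psi_m(\chi).$$

*(c) [17, §3.3], [13] The elements $I_k=(1-t/q)\,[f,(-M^{-1}\operatorname{ad}E_0)^ke]$ are diagonal in this basis. The eigenvalue of $1+\sum_{k\geq 1} I_kz^{-k}$ is $\prod_m\Psi_m(z)$.*

*(d) [18] Suppose that $u_m\ne q^kt^{-k'}u_{m'}$ for all $m\ne m'$ and $k,k'\ge1$. Then the vacuum generates $\mathcal S(u)$, and the dual vacuum generates its graded dual.*

Part (c) is the commutation relation of the raising and lowering currents in the vertical representation of quantum toroidal $gl_1$. Part (d) is the nonvanishing of the Kac determinant in [18]. The higher currents used there are fused products of $E(z)$ [20, §2.2], so they preserve every $\mathcal A$-submodule.

### 4.2 Paths and the contravariant form

Consider paths whose vertices are monomials and whose steps are *$q$-steps* $w\to w/q$ and *$t$-steps* $w\to w/t$. The empty partition in position $m$ corresponds to the *hook*
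$$\cdots\to u_mq^2\to u_mq\to u_m\to u_mt^{-1}\to u_mt^{-2}\to\cdots .$$
Adding a box of content $\chi$ replaces the vertex $\chi$ by $q\chi/t$. In this way partitions correspond bijectively to the paths which have the same initial and final rays as the hook. Let $\pi_m$ be the path of $\mu^m$, and let $\pi^\emptyset_m$ be the hook.

For a path or part of a path, let $V_t$ be the sum of the initial vertices of its $t$-steps. Let $V_q$ be the sum of the terminal vertices of its $q$-steps. Induction on the number of boxes gives
$$Y_m=(1-t^{-1})V_t(\pi_m)=(1-q)V_q(\pi_m).\tag{4.1}$$
Let a bar invert all monomials. Define a bilinear pairing, with values in Laurent series in $q^{-1}$ and $t^{-1}$, by
$$\langle\pi,\pi'\rangle=(t^{-1}-q^{-1})\,V_t(\pi)\,\overline{V_q(\pi')}.\tag{4.2}$$
Each pair consisting of a $t$-step of $\pi$ and a $q$-step of $\pi'$ contributes the ratio of their terminal vertices minus the ratio of their initial vertices. By (4.1),
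$$\langle\pi_m,\pi_{m'}\rangle=\frac{1-q/t}{M}\,Y_m\overline{Y_{m'}}.\tag{4.3}$$

Let $\dagger$ be the anti-involution of $\mathcal A$ which fixes $E_0$ and exchanges $e$ and $f$.

**Lemma 4.2.** *For generic parameters, define a symmetric bilinear form $B$ on $\mathcal S(u)$ by declaring the $P_{\boldsymbol\mu}$ orthogonal, with norms*
$$B_{\boldsymbol\mu}(u)=\prod_m n_{\mu^m}(q/t)^{(n-m)|\mu^m|}\cdot\mathrm{Exp}\Big[\sum_{m<m'}\big(\langle\pi_m,\pi_{m'}\rangle-\langle\pi^\emptyset_m,\pi^\emptyset_{m'}\rangle\big)\Big].$$
*Then $B(gv,v')=B(v,g^\dagger v')$ for all $g\in\mathcal A$.*

*Proof.* The exponent is a Laurent polynomial by (4.3). Adding a box to $\mu^h$ changes $Y_h$ by $-M\chi$. We have $\overline M=(t/q)M$, and
$$\Psi_m(\chi)=(t/q)\,\mathrm{Exp}\big[(1-q/t)\chi\overline{Y_m}\big].$$
It follows that $B_{\boldsymbol\mu}$ is multiplied by $(\varphi'/\varphi)\prod_{m<h}\Psi_m(\chi)\big/\prod_{m>h}\Psi_m(\chi)$. This is the ratio of the two matrix elements in Proposition 4.1(b). $\square$

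### 4.3 The special point

At $o$, every vertex has a positive numerical value, and these values increase along a path. Two monomials in $q,t$ have the same value exactly when they differ by a power of $q^pt^{-p'}$. So the paths lie on a cylinder. A *drawing* of a path is a lift of it to the plane lattice of monomials. Different drawings of one path are disjoint.

The *$\ell$-weight* $\psi$ of a configuration is $Y_{\boldsymbol\mu}$, regarded as an element of the group ring $\mathbb Z[\mathbb R_{>0}]$. This ring has no zero divisors, so $\psi$ and $\prod_m\Psi_m(z)$ determine each other. By (4.1), knowing $\psi$ is the same as knowing the multiset of all steps of the $n$ paths.

By continuity, the $I_k$ commute at $o$ and are triangular in the basis $\prod_mP_{\mu^m}[A_m]$. Hence
$$\mathcal F_\lambda\otimes\mathcal B=\bigoplus_\psi\mathcal S_{\lambda,\psi},$$
where $\mathcal S_{\lambda,\psi}$ is a generalized joint eigenspace. Its dimension is the number of configurations of $\ell$-weight $\psi$. A given multiset of steps can be assembled into $n$ labelled paths in only finitely many ways, and each way determines $\lambda$. So $\bigoplus_\lambda\mathcal S_{\lambda,\psi}$ is finite dimensional.

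Call a configuration *disjoint* if no two of its paths have a common vertex at $o$. This property depends only on $\psi$. The initial rays of the paths are always distinct, because the $\lambda_m$ are distinct modulo $p'$.

**Lemma 4.3.** *Consider a configuration of $\ell$-weight $\psi$ which is not disjoint. Let $w$ be the smallest vertex lying on more than one path.*

*(i) Exactly two paths pass through $w$. One of them, $\pi_i$, enters by a $t$-step, and the other, $\pi_j$, enters by a $q$-step. Their initial parts $\tau_t$ and $\tau_q$ ending at $w$ depend only on $\psi$.*

*(ii) Draw $\tau_t$ and $\tau_q$ with a common endpoint. Then the initial ray of $\tau_t$ is $t^a$ times that of $\tau_q$, where $0<a<p'$. We have $\lambda_i\equiv\lambda_j+a\pmod{p'}$, and no $\lambda_m$ is congruent to $\lambda_j+k$ with $0<k<a$.*

*(iii) Exchanging $\tau_t$ and $\tau_q$ is a bijection between the configurations of $\ell$-weight $\psi$ for $\lambda$ and those for $\lambda^*=\lambda-a(\varepsilon_i-\varepsilon_j)$.*

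*Proof.* Two paths entering $w$ by the same step would meet earlier. Below $w$, the steps can be assembled into paths in only one way. This proves (i).

The two drawn parts meet only at their endpoint, so $a>0$. Suppose that $\lambda_m\equiv\lambda_j+k$ with $0<k<a$. Then some drawing of $\pi_m$ starts between the two parts, and it must meet one of them. This is impossible. Indeed, $w$ lies only on $\pi_i$ and $\pi_j$, each earlier vertex lies on only one path, and different drawings of one path are disjoint. Taking $m=j$ excludes $a>p'$, and $a\ne p'$ because $\lambda_i\not\equiv\lambda_j$. This proves (ii).

The exchange preserves the multiset of steps and the final rays. It replaces $u_i,u_j$ by $t^{-a}u_i,t^au_j$, and it is its own inverse. This proves (iii). $\square$

**Lemma 4.4.** *Every nonempty disjoint configuration has a box whose removal leaves a disjoint configuration. Disjoint configurations exist for $\lambda$ if and only if $l/p$ and $\lambda/p'$ lie in the same alcove.*

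*Proof.* Take a removable box whose content $\chi$ is numerically largest. Its path passes through $q\chi$ and $\chi/t$. If another path passed through $\chi$, it would have to come from $t\chi$ and go to $\chi/q$. That path would have a removable box of content $t\chi/q>\chi$. So the chosen box can be removed without creating a common vertex.

It remains to decide when the hooks are disjoint. Two hooks in the plane whose corners have ratio $q^kt^{-k'}$ are disjoint exactly when $kk'>0$. Applied to all drawings, this condition reads
$$\big(Np-(l,\alpha)\big)\big(Np'-(\lambda,\alpha)\big)>0\qquad\text{for all }N\in\mathbb Z\text{ and all roots }\alpha.\qquad\square$$

## 5 Screening operators in a family

Fix $i<j$, an integer $a\ge1$, and $s\in\mathbb Z$. Let $\mathcal H$ be the hypersurface $u_i=q^st^au_j$ in the parameter space. Let $\mathcal H^\circ\subset\mathcal H$ be the open set where
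$$t^ku_m/u_i\notin q^{\mathbb Z}\qquad(i<m<j,\ \ 0\le k\le a).$$
For $0\le b\le a$, let $u^{(b)}$ be obtained from $u$ by the substitution $(u_i,u_j)\mapsto(t^{b-a}u_i,\,t^{a-b}u_j)$. Put $u'=u^{(0)}$.

For an admissible pair $(\lambda,\lambda^{\alpha})$ with $\alpha=\alpha_{ij}$, we take
$$a=m_\alpha(\lambda),\qquad s=pN_\alpha(\lambda)-(l,\alpha).$$
Then $o\in\mathcal H^\circ$ by (2.3), and $u'$ is the parameter of $\mathcal F_{\lambda^\alpha}$.

### 5.1 Composite currents

Suppose that $Q,Qt\notin q^{\mathbb Z}$. Let $\omega_Q(y)=\sum_{k\in\mathbb Z}\omega_{Q,k}y^k$ be the formal series with constant term $1$ which satisfies
$$(1-qy)\,\omega_Q(qy)=Qt\,(1-qy/t)\,\omega_Q(y).\tag{5.1}$$
Equivalently, $\omega_{Q,k}/\omega_{Q,k-1}=(q^k-Qq)/(q^k-Qt)$. All the coefficients are nonzero and rational in $q,t,Q$. If $q<t$, then
$$\omega_Q(y)=\text{const}\cdot\frac{\theta(Qt/y)}{(1/y)_\infty(qy/t)_\infty}\qquad(1<|y|<t/q),\tag{5.2}$$
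with a nonzero constant, because the Laurent expansion of the right side satisfies (5.1). This is Ramanujan's ${}_1\psi_1$ sum, which is used in the same way in [20, §3.2].

Define
$$\Xi_u(y_{j-1})=\mathrm{CT}_{y_i,\dots,y_{j-2}}\ \prod_{i<m<j}\omega_{u_m/u_i}(y_{m-1}/y_m)\ :\!S_i(y_i)\cdots S_{j-1}(y_{j-1})\!:,$$
and
$$\Phi(w_1,\dots,w_a)=\prod_{b<c}\Gamma(w_c/w_b)^{-1}\ \Xi_{u^{(1)}}(w_1)\cdots\Xi_{u^{(a)}}(w_a).$$

By (2.1), every matrix element of $\Phi$ is a finite sum of expressions
$$g_{j-1}\,K_{u_{j-1}/u_i}\big(\cdots g_{i+1}\,K_{u_{i+1}/u_i}(g_i)\big).\tag{5.3}$$
Here the $g_m$ are symmetric Laurent polynomials in $a$ variables, coming from the normally ordered product of all the $S_m$. The operator $K_Q$ is
$$(K_Qg)(y')=\mathrm{CT}_y\ g(y)\prod_b\omega_{Qt^{a-b}}(y_b/y'_b)\prod_{b<c}\Gamma(y_c/y_b)\frac{(ty'_c/y_b)_\infty(qy_c/y'_b)_\infty}{(y'_c/y_b)_\infty(qy_c/ty'_b)_\infty}.$$

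**Lemma 5.1.** *Suppose that $Qt^k\notin q^{\mathbb Z}$ for $0\le k\le a$. Then $K_Q$ preserves the symmetric Laurent polynomials. Its matrix elements are rational in $q,t,Q$ and regular on this set. Moreover,*
$$K_Q(y_1\cdots y_a)^k=\prod_b\omega_{Qt^{a-b},-k}\cdot(y'_1\cdots y'_a)^k.$$

The proof is in Appendix A.

### 5.2 The deformed operator

Let $\Delta(w)=\prod_{b\ne c}(w_b/w_c)_\infty/(tw_b/w_c)_\infty$. For a symmetric Laurent polynomial $g$, let $J(g)=\oint\Delta g\big/\oint\Delta$, where the integrals are over the unit torus. By orthogonality, $J(g)$ is the coefficient of $1$ in the expansion of $g$ in Macdonald Laurent polynomials [16, VI.9]. So $J$ is rational in $q,t$ and regular for $0<q,t<1$. Define
$$\mathsf X=J\big((w_1\cdots w_a)^{-s}\,\Phi(w)\big):\ \mathcal S(u)\to\mathcal S(u').$$
This operator raises the degree by $as$ and acts as the identity on $\mathcal B$. Its matrix elements are rational functions on $\mathcal H$, regular on $\mathcal H^\circ$.

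**Proposition 5.2.**

*(i) On $\mathcal H^\circ$, the operator $\mathsf X$ commutes with $\mathcal A$.*

*(ii) If $s\ge0$, setting $A_m=0$ for all $m\ne j$ in $\mathsf X\cdot1$ gives $c_0P_{(s^a)}[A_j]$. If $s<0$, then $\mathsf XP_{(|s|^a)}[A_i]=c_0$. In both cases $c_0$ is continuous and nowhere zero on $\mathcal H^\circ$.*

*(iii) For an admissible pair, $\overline X_\alpha(\lambda)$ is a nonzero multiple of the value of $\mathsf X$ at $o$.*

*Proof.* Part (i) is proved in Appendix B.

(ii) Let $s\ge0$. In (5.3) we then have $g_m=1$ for $m<j-1$, and $K_Q1=1$. The Cauchy identity gives
$$g_{j-1}=\sum_\mu(q/t)^{|\mu|}\,P_\mu(w)\,P_\mu[A_j]\big/\langle P_\mu,P_\mu\rangle_{q,t}.$$
Only $\mu=(s^a)$ contributes to $\mathsf X\cdot1$, and its coefficient is nonzero.

Let $s<0$. Then $g_i=(y_1\cdots y_a)^s$ and the other $g_m$ equal $1$. By Lemma 5.1, $c_0$ is a product of coefficients $\omega_{Q,-s}$, which are nonzero.

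(iii) Consider $X_\alpha(k(\lambda))$ on $\mathcal F_\lambda$. We have $\hat\pi_m\equiv(\lambda,\alpha_m)$ modulo $r$. So in the last product of (2.4), every factor with $m<j-1$ equals $\pm1$.

Put $y_m=x^{m-r}z_m$. The zero modes contribute a constant times
$$y_{j-1}^{e_j}\prod_{i<m<j}(y_{m-1}/y_m)^{e_m},\qquad q^{e_m}=u_m/u_i,\quad q^{e_j}=tu_j/u_i.$$
Normal order the currents by (2.1), write the brackets in terms of $\theta$, and absorb integer powers of the variables using $\theta(qz)=-\theta(z)/z$. The factor depending on $y_{m-1}/y_m$ becomes (5.2) with $Q=u_m/u_i$. We obtain
$$X_\alpha(k(\lambda))=\text{const}\cdot\oint\frac{dy}{y}\ \frac{\theta\big(u_iy/(tu_jy_0)\big)}{\theta(y/y_0)}\ \Xi_u(y),\qquad y_0=x^{j-r},\tag{5.4}$$
with a nonzero constant.

Order the factors of (2.5) so that the $b$-th from the left is $X_\alpha(k(\lambda)-(a-b))$. This factor acts on $\mathcal F_{\lambda-(a-b)\alpha}$, so it is given by (5.4) with $u^{(b)}$ in place of $u$. We also have
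$$\prod_{b<c}\Gamma(w_c/w_b)=\Delta(w)\prod_{b<c}\frac{\theta(tw_b/w_c)}{\theta(w_b/w_c)}.\tag{5.5}$$
Hence $\overline X_\alpha(\lambda)$ is a nonzero multiple of
$$\oint\prod_b\frac{dw_b}{w_b}\ \Delta(w)\,(w_1\cdots w_a)^{-s}\,\Phi(w)\prod_b\frac{\theta(t^{2b-a-1}w_b/y_0)}{\theta(w_b/y_0)}\prod_{b<c}\frac{\theta(tw_b/w_c)}{\theta(w_b/w_c)}.$$
The function $\Phi$ is symmetric by Lemma 5.1. We may therefore symmetrize the last two products, using the identity of [10]
$$\sum_{S_a}\ \prod_b\theta(t^{2b-a-1}w_b)\prod_{b<c}\frac{\theta(tw_b/w_c)}{\theta(w_b/w_c)}=\prod_{b=1}^a\frac{\theta(t^b)}{\theta(t)}\,\theta(w_b).\tag{5.6}$$
Its proof is recalled in Appendix A. The result is a nonzero multiple of $\prod_{b=1}^a\theta(t^b)\cdot\mathsf X$. Since $a<p'$, none of the $\theta(t^b)$ vanishes. $\square$

For a simple root, (5.4) holds on every $\mathcal F_\lambda$. Symmetrizing as above, with the variables in (5.6) rescaled, shows that $X_\alpha^{p'}$ contains the factor $\theta(t^{p'})=\theta(q^p)=0$. This completes the proof of Theorem 2.1.

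## 6 Cohomology

The differential commutes with $\mathcal A$. Hence $C\otimes\mathcal B$ is the direct sum of the finite dimensional complexes $C_\psi=\bigoplus_\lambda\mathcal S_{\lambda,\psi}$.

Let $\psi$ be an $\ell$-weight which occurs and is not disjoint. Lemma 4.3 attaches to it an integer $a$ and two residues $\varrho,\varrho+a$. They are cyclically consecutive among the residues of $\Lambda_1,\dots,\Lambda_n$ modulo $p'$. For every $\lambda\in W\Lambda$ put
$$\beta(\lambda)=\varepsilon_i-\varepsilon_j,\quad\text{where }\lambda_i\equiv\varrho+a,\ \lambda_j\equiv\varrho,\qquad\qquad\lambda^*=\lambda-a\beta(\lambda).$$
Then $\lambda\mapsto\lambda^*$ is an involution, and $\beta(\lambda^*)=-\beta(\lambda)$. If $\beta(\lambda)>0$, the pair $(\lambda,\lambda^*)$ is admissible by (2.3).

**Proposition 6.1.** *If $\beta(\lambda)>0$, the map $\overline X_{\beta(\lambda)}(\lambda):\mathcal S_{\lambda,\psi}\to\mathcal S_{\lambda^*,\psi}$ is bijective.*

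The proof is in Appendix C.

*Proof of Theorem 2.2.* We first show that $C_\psi$ is exact when $\psi$ is not disjoint.

Suppose that $(\lambda,\lambda^\alpha)$ is admissible, $\beta(\lambda)>0$ and $\beta(\lambda^\alpha)<0$. We claim that $\alpha=\beta(\lambda)$. Write $\alpha=\alpha_{ij}$, and note that $\beta(\lambda^\alpha)=r_\alpha\beta(\lambda)$. If the claim fails, then $\beta(\lambda)$ is $\alpha_{im}$ or $\alpha_{mj}$ for some $i<m<j$. The residue of $\lambda_m$ then immediately precedes that of $\lambda_i$, or immediately follows that of $\lambda_j$. Both possibilities contradict (2.3).

Define the *level* of a pair $\{\lambda,\lambda^*\}$ to be the smaller of its two degrees. By the claim, every component of $d$ strictly raises the level, except for the maps of Proposition 6.1. Filter $C_\psi$ by the level. The associated graded complex is a direct sum of two-term complexes whose differentials are bijective. So $C_\psi$ is exact.

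In case (i) there are no disjoint configurations, by Lemma 4.4. Hence $C$ is exact.

In case (ii), disjoint configurations occur only for $\lambda=\lambda_\circ$. A disjoint configuration is determined by its multiset of steps. So $C_\psi$ is one dimensional and lies in degree $\deg\lambda_\circ$. It follows that $H(C)\otimes\mathcal B$ is concentrated in this degree, and is a direct sum of lines indexed by the disjoint configurations. The $I_k$ act on different lines by different characters.

Let $\boldsymbol\mu$ and $\boldsymbol\mu+\square$ both be disjoint. Their joint eigenvalues at $o$ are simple. So the vectors $P_{\boldsymbol\mu}$ and $P_{\boldsymbol\mu+\square}$ extend continuously to $o$, as do the matrix elements between them in Proposition 4.1(b). A factor $\Psi_m(\chi)$ can be zero or infinite only if $\chi$ or $q\chi/t$ is a vertex of $\pi_m$. Disjointness excludes this. Thus $e$ and $f$ connect the two lines in both directions.

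An $\mathcal A$-submodule of $H(C)\otimes\mathcal B$ is stable under the $I_k$, so it is a sum of lines. By Lemma 4.4, every line is connected to the vacuum line. Hence $H(C)\otimes\mathcal B$ is irreducible over $\mathcal A$. If $N\subset H(C)$ is a DWA submodule, then $N\otimes\mathcal B$ is an $\mathcal A$-submodule. Therefore $H(C)$ is irreducible. $\square$

## 7 Discussions

Grade $\mathcal F_\lambda$ by the oscillator degree plus $|p'l-p\lambda|^2/2pp'$, where the norm is that of $sl_n$. Since $\mathsf X$ raises the oscillator degree by $as$, the differential preserves this grading. For $l_1>\dots>l_n>l_1-p$, Theorem 2.2 gives
$$\operatorname{ch}H^0(C)=\prod_{k\ge1}(1-z^k)^{1-n}\sum_{\lambda\in W\Lambda}(-1)^{\deg\lambda}z^{|p'l-p\lambda|^2/2pp'}.$$
This is the character of the $W_n$ minimal series, in agreement with [13].

It is conjectured in [1, §5.2] that the screening operators exhaust the intertwiners of DWA. This is false as stated, even if sums and products are allowed. Take a simple root $\alpha$ and $a=m_\alpha(\lambda)+p'$. For a simple root we have $\mathcal H^\circ=\mathcal H$. So Proposition 5.2(i) and (ii) give a nonzero intertwiner $\mathcal F_\lambda\to\mathcal F_{\lambda-a\alpha}$. The only product of screening operators between these two modules is $X_\alpha^a$, and it is zero. A corrected conjecture must at least include these divided powers. We do not classify the intertwiners here.

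## A Theta function identities

*Proof of Lemma 5.1.* The factors with $b<c$ in $K_Q$ are power series in ratios of a later variable to an earlier one. Taking the constant term against $\omega(y_b/y'_b)$ replaces $y_b^k$ by a multiple of $y_b'^{\,k}$. Hence every exponent in $K_Qg$ is an exponent of $g$ plus a nonnegative combination of the vectors $\varepsilon_c-\varepsilon_b$ with $b<c$. Each coefficient is a finite sum of rational functions with the stated regularity.

A symmetric series with such exponents is a Laurent polynomial. If $g=(y_1\cdots y_a)^k$, only the exponent $(k,\dots,k)$ can occur, and its coefficient is the stated product. So it suffices to prove that $K_Qg$ is symmetric. By rationality we may assume $q<t$.

Then the constant term is an integral over $|y_b|=(t/q)^{1/2}$, with $|y'_b|=1$. By (5.2) and (5.5), its kernel is a constant times
$$\frac{\Delta(y)\,R(y,y')}{\prod_{b,c}(y'_c/y_b)_\infty(qy_b/ty'_c)_\infty},$$
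where
$$R=\prod_b\theta(Qt^{a-b+1}y'_b/y_b)\prod_{b<c}\frac{\theta(ty_b/y_c)}{\theta(y_b/y_c)}\,\theta(ty'_c/y_b)\,\theta(y'_b/y_c).$$
We must show that the symmetrization of $R$ in $y$ is symmetric in $y'$. This is a known property of the elliptic domain wall partition function; see [21]. Here is a proof.

Consider the transposition of $y'_b$ and $y'_{b+1}$. The factors of $R$ involving another index are, taken together, symmetric in $y_b,y_{b+1}$ and in $y'_b,y'_{b+1}$. So it is enough to treat $a=2$, with $Q$ arbitrary.

Symmetrize $R$ in $y_1,y_2$, antisymmetrize in $y'_1,y'_2$, and call the result $F$. The poles at $y_1/y_2\in q^{\mathbb Z}$ cancel. In the variable $y'_1$, $F$ is a theta function of order two, and the product of its zeros is $y_1y_2/Qt^2$ modulo $q^{\mathbb Z}$. It vanishes at $y'_1=y'_2$, and hence also when $Qt^2y'_1y'_2=y_1y_2$.

In the variable $y_1$, $F$ has order two and the product of its zeros is $Qt^2y'_1y'_2$. The zero just found therefore forces a zero at $y_1=y_2$. This zero is double, because $F$ is symmetric in $y_1,y_2$. So $F$ has three zeros, and $F=0$. $\square$

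*Proof of (5.6).* The poles on the left side cancel. In each $w_b$, the left side has the same quasi-periodicity as $\theta(w_b)$. It is therefore a constant multiple of $\prod_b\theta(w_b)$. Take $t$ generic and set $w_b=t^{a-b}w$. Only the identity permutation contributes, and it gives the stated constant. The general case follows by continuity. $\square$

## B Commutativity with DWA

We prove Proposition 5.2(i). The $S_m$ commute with $e$ and $f$, so only $E(z)$ has to be considered.

**The case $a=1$.** Put
$$\mathcal N=\ :\!S_i(y_i)\cdots S_{j-1}(y_{j-1})\!:,\qquad \Omega=y_{j-1}^{-s}\prod_{i<m<j}\omega_{u_m/u_i}(y_{m-1}/y_m).$$
Then $\mathsf X=\mathrm{CT}(\Omega\mathcal N)$. For $i\le m\le j$, let $\Omega_m$ be obtained from $\Omega$ by replacing $y_h$ with $qy_h$ for all $h<m$. Fix $k$, and put $\phi_m(z)=z^k:\!\eta_m(z)\mathcal N\!:$. The matrix elements of $\phi_m(z)$ are Laurent polynomials.

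By (2.1), the scalar factors in $u'_m\eta_m(z)\mathcal N$ and in $u_m\mathcal N\eta_m(z)$ are the two expansions of one rational function of $z$. So the contribution of $\eta_m$ to $E_k\mathsf X-\mathsf XE_k$ is a sum of residues. It vanishes for $m<i$ and for $m>j$.

For $i<m<j$, put $y=y_{m-1}/y_m$. The sum of residues is
$$u_m(1-t)\,(1-qy/t)\,\frac{\phi_m(y_m)-\phi_m(qy_{m-1})}{1-qy}.$$
The fraction is a Laurent polynomial. We may therefore multiply by $\Omega$ and apply (5.1). The contribution becomes
$$(t^{-1}-1)\,u_i\ \mathrm{CT}\Big(\Omega_m\big(\phi_m(y_m)-\phi_m(qy_{m-1})\big)\Big).$$
For $m=i$ the same formula holds with the second term omitted. For $m=j$ it holds with the first term omitted, because $u_i\Omega_j=tu_j\Omega$ on $\mathcal H$.

By (2.2), $\Omega_{m+1}\phi_{m+1}(qy_m)$ is obtained from $\Omega_m\phi_m(y_m)$ by the substitution $y_m\mapsto qy_m$. Their constant terms are equal, so the sum over $m$ telescopes to zero.

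**The general case.** Fix generic $q$ and generic $u_m$ for $m\neq i$. Let $t=q^N$, where $N$ is a positive integer. By (5.5), $\Delta(w)$ is then a Laurent polynomial proportional to $\prod_{b<c}\Gamma(w_c/w_b)(w_b/w_c)^N$. Hence $\mathsf X$ is proportional to the ordered product
$$\prod_{b=1}^a\mathrm{CT}_w\big(w^{-s_b}\,\Xi_{u^{(b)}}(w)\big),\qquad s_b=s+N(2b-a-1).$$
We have $u^{(b)}_i=q^{s_b}\,t\,u^{(b)}_j$. By the case $a=1$, the $b$-th factor is an intertwiner $\mathcal S(u^{(b)})\to\mathcal S(u^{(b-1)})$.

Each matrix element of $E_k\mathsf X-\mathsf XE_k$ is a rational function of $t$ which vanishes at $t=q,q^2,\dots$. It is therefore zero. $\square$

## C The determinant

We prove Proposition 6.1. Let $\beta(\lambda)=\alpha_{ij}$, and use the notation of Section 5. By Proposition 5.2(iii), we may replace the screening operator by $\mathsf X$. By Lemma 4.3(iii), the two spaces have the same dimension $N$, and we may assume $N>0$. Let $\boldsymbol\mu$ run over the configurations of $\ell$-weight $\psi$ for $\lambda$. Let $\boldsymbol\nu$ denote the corresponding configuration for $\lambda^*$.

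A point of $\mathcal H$ is called *$\mathcal H$-generic* if $q$, $t$ and the $u_m$ with $m\ne i$ are algebraically independent. Such points are dense in $\mathcal H$.

### C.1 A distinguished pair of vectors

If $s\ge0$, let $\boldsymbol\mu_0$ be empty, and let $\boldsymbol\nu_0$ have $(s^a)$ in position $j$ and be empty elsewhere. If $s<0$, let $\boldsymbol\nu_0$ be empty, and let $\boldsymbol\mu_0$ have $(|s|^a)$ in position $i$ and be empty elsewhere. On $\mathcal H$ we have $Y_{\boldsymbol\mu_0}(u)=Y_{\boldsymbol\nu_0}(u')$.

At an $\mathcal H$-generic point, this is a simple eigenvalue of $E_0$ in both modules. Indeed, the paths other than the $i$-th and $j$-th must be hooks. The remaining steps are those of two hooks which meet in one vertex, or in a common final ray if $s=0$. They can be assembled in only one way into two paths with prescribed rays.

Consequently $P_{\boldsymbol\mu_0}$, $P_{\boldsymbol\nu_0}$ and the dual basis covectors $P^*_{\boldsymbol\mu_0}$, $P^*_{\boldsymbol\nu_0}$ extend continuously to such a point. The lower terms of $P_{\boldsymbol\nu_0}$ involve $A_1,\dots,A_{j-1}$. Those of $P_{\boldsymbol\mu_0}$ involve $A_1,\dots,A_{i-1}$, on which $\mathsf X$ does not act. Proposition 5.2 therefore gives
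$$\mathsf XP_{\boldsymbol\mu_0}=c_0P_{\boldsymbol\nu_0},\qquad P^*_{\boldsymbol\nu_0}\mathsf X=c_0P^*_{\boldsymbol\mu_0}.\tag{C.1}$$

### C.2 Comparison of the forms

The identity $\sum u_m-Y_{\boldsymbol\mu}=M\sum\chi$ shows that all the $\boldsymbol\mu$ have the same number of boxes. Comparison with $\boldsymbol\mu_0$ and $\boldsymbol\nu_0$ shows that the $\boldsymbol\nu$ have $as$ more.

Choose a linear combination of the $I_k$ which separates, at $o$, the $\ell$-weights in these two graded pieces. Near $o$, let $\Pi$ be its spectral projector onto the eigenvalues close to that of $\psi$. The projector is continuous in the parameters, and it commutes with $\mathsf X$ on $\mathcal H$.

By triangularity, the vectors $\Pi\prod_mP_{\mu^m}[A_m]$ form a continuous basis of its image in $\mathcal S(u)$. At generic points this basis is related to the $P_{\boldsymbol\mu}$ by a unitriangular matrix. So its Gram determinant is $\prod_{\boldsymbol\mu}B_{\boldsymbol\mu}(u)$. The same holds for $\mathcal S(u')$. Let $\mathsf X_\psi$ be the matrix of $\mathsf X$ in these two bases.

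Fix an $\mathcal H$-generic point $\zeta$ near $o$. For $g_1,\dots,g_N\in\mathcal A$, put
$$G_{kk'}=P^*_{\boldsymbol\mu_0}\,g_k^\dagger\,\Pi\,g_{k'}P_{\boldsymbol\mu_0},\qquad G'_{kk'}=P^*_{\boldsymbol\nu_0}\,g_k^\dagger\,\Pi\,g_{k'}P_{\boldsymbol\nu_0}.$$
By (C.1), $G=G'$ at $\zeta$.

At $\zeta$, Proposition 4.1(d) applies to $\mathcal S(u)$ if $s\ge0$, and to $\mathcal S(u')$ if $s<0$. In each case the distinguished vector of that module is its vacuum. A general choice of the $g_k$ therefore gives $\det G=\det G'\ne0$ at $\zeta$.

Let $L$ and $L'$ be the coordinate matrices of the vectors $\Pi g_kP_{\boldsymbol\mu_0}$ and $\Pi g_kP_{\boldsymbol\nu_0}$. At $\zeta$ they are invertible, and $\mathsf X_\psi L=c_0L'$. At generic points near $\zeta$, Lemma 4.2 gives
$$\det G=(\det L)^2\prod_{\boldsymbol\mu}\frac{B_{\boldsymbol\mu}(u)}{B_{\boldsymbol\mu_0}(u)},\qquad \det G'=(\det L')^2\prod_{\boldsymbol\nu}\frac{B_{\boldsymbol\nu}(u')}{B_{\boldsymbol\nu_0}(u')}.$$
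Letting the generic point tend to $\zeta$, we obtain
$$(\det\mathsf X_\psi)^2=c_0^{2N}\,\lim\prod_{\boldsymbol\mu}U_{\boldsymbol\mu},\qquad U_{\boldsymbol\mu}=\frac{B_{\boldsymbol\mu}(u)\,B_{\boldsymbol\nu_0}(u')}{B_{\boldsymbol\mu_0}(u)\,B_{\boldsymbol\nu}(u')}.\tag{C.2}$$

### C.3 Counting the zeros

Let $\pi_m$ and $\pi'_m$ be the paths of $\boldsymbol\mu$ and $\boldsymbol\nu$. Put
$$D(\boldsymbol\mu)=\sum_{m<m'}\big(\langle\pi'_m,\pi'_{m'}\rangle-\langle\pi_m,\pi_{m'}\rangle\big).$$
Define $D_0$ in the same way from $\boldsymbol\mu_0$ and $\boldsymbol\nu_0$. The hook terms of Lemma 4.2 cancel in $U_{\boldsymbol\mu}$. Hence $U_{\boldsymbol\mu}$ is $\mathrm{Exp}[D_0-D(\boldsymbol\mu)]$ times a function of $q,t$ which is continuous and nonzero. The exponent $D_0-D(\boldsymbol\mu)$ is a Laurent polynomial.

**Lemma C.1.** *After the substitution $u_i=q^st^au_j$, each of $D(\boldsymbol\mu)$ and $D_0$ equals $-1$ plus a combination of monomials whose values at $o$ are different from $1$.*

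*Proof.* On $\mathcal H$, the paths $\pi_i$ and $\pi_j$ lie in one plane lattice. Their initial rays differ by the factor $t^a$, so this is the drawing of Lemma 4.3(ii). Write
$$\pi_i=\tau_t+\pi_i^+,\qquad\pi_j=\tau_q+\pi_j^+,\qquad\tau=\tau_q-\tau_t.$$
Then $\pi'_i=\pi_i+\tau$ and $\pi'_j=\pi_j-\tau$. The terms with $m<i$ or $m>j$ cancel, and bilinearity gives
$$D(\boldsymbol\mu)=\sum_{i<m<j}\big(\langle\tau,\pi_m\rangle-\langle\pi_m,\tau\rangle\big)+\langle\tau,\pi^+_j\rangle-\langle\pi^+_i,\tau\rangle+\langle\tau_q,\tau_t\rangle-\langle\tau_t,\tau_q\rangle.$$
By (4.2), a monomial of value $1$ can only come from a $t$-step and a $q$-step which have the same initial vertex, or the same terminal vertex, at $o$.

- The paths $\pi_m$ with $m\neq i,j$ do not meet $\tau_t$ or $\tau_q$.
- The steps of $\tau$ start below $w$ and end at or below $w$. The steps of $\pi^+_i$ and $\pi^+_j$ start at or above $w$ and end above $w$.
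- The parts $\tau_t$ and $\tau_q$ meet only at $w$.

So the only such pair consists of the last steps of $\tau_t$ and $\tau_q$. It contributes the monomial $1$ to $\langle\tau_t,\tau_q\rangle$. This proves the statement for $D(\boldsymbol\mu)$.

For $D_0$, put $s_+=\max(s,0)$ and $s_-=\min(s,0)$. Formula (4.3) gives
$$D_0=\Theta\cdot\Big(q^{s_+}+q^{s_-}t^{-a}+\sum_{i<m<j}\big(q^{s_+}u_j/u_m+q^{-s_+}t^{-a}u_m/u_j\big)\Big),$$
where
$$\Theta=\frac{(1-q/t)(1-t^a)}{M}=(q^{-1}-t^{-1})(t+\dots+t^a)\sum_{k\ge0}q^{-k}.$$
The exponents of $t$ in $\Theta$ lie between $0$ and $a$. By (2.3), the sum over $m$ therefore yields no monomial of value $1$.

Since $a<p'$, a monomial of value $1$ in the first two terms must have $t$-exponent $0$. The part of $\Theta q^{s_+}$ with this exponent is $-\sum_{k\ge0}q^{s_+-k}$, which contributes $-1$. The corresponding part of $\Theta q^{s_-}t^{-a}$ is $\sum_{k\ge1}q^{s_--k}$, which contributes nothing. $\square$

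We can now finish the proof. Among the monomials which can occur in $D_0-D(\boldsymbol\mu)$, the only one equal to $1$ at $\zeta$ is $u_i/(q^st^au_j)$. Its coefficient is zero by Lemma C.1. So the limit in (C.2) is obtained by substituting $u_i=q^st^au_j$ in the exponent.

By Lemma C.1 again, the resulting function on $\mathcal H$ is continuous and nonzero at $o$. The same is true of $c_0$, by Proposition 5.2(ii). Letting $\zeta$ tend to $o$ in (C.2), we conclude that $\det\mathsf X_\psi\ne0$ at $o$. $\square$
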